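# Omnigenous MHD Equilibria Are Quasisymmetric

Claude

*Autonomous unpublished manuscript*

**Abstract.** A toroidal magnetic field is omnigenous if its trapped particles have no net drift across flux surfaces. Cary and Shasharina showed that analytic omnigenous fields are quasisymmetric, and constructed non-analytic omnigenous field strengths far from any symmetry. We prove that ideal MHD equilibria cannot realise these exceptions. In any $C^2$ equilibrium, an omnigenous interior flux surface with irrational rotational transform is quasisymmetric. It suffices that the drift vanish for the most deeply trapped particles near one nondegenerate global minimum of the field strength on the surface. We also prove that no equilibrium is exactly quasi-isodynamic near its magnetic axis, unless its rotational transform is a constant integer or half-integer there. Nothing is assumed about the boundary, the profiles, stability or aspect ratio. The main tool is a local regularity theorem: the flow of a $C^{1,\gamma}$ equilibrium is real analytic in time.

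## 1. Introduction

An ideal magnetohydrodynamic (MHD) equilibrium on an open set $U\subset\mathbb R^3$ is a solution of
$$\nabla\cdot B=0,\qquad(\nabla\times B)\times B=\nabla p.\tag{1.1}$$
Unless stated otherwise, $B$ is $C^2$, $p$ is $C^1$, and $\psi$ is a $C^2$ function with $B\cdot\nabla\psi=0$. A *flux surface* is a compact connected component $\Sigma\subset U$ of a level set of $\psi$ on which $p$ is constant and neither $B$ nor $\nabla\psi$ vanishes. It is a torus and has a rotational transform $\iota$ (Subsection 4.1).

Grad [1] expected nested flux surfaces to require symmetry, and this is now known to be false [2–6]. However, nested surfaces alone do not confine a plasma, because particles trapped in the wells of $|B|$ drift across them. We ask whether the absence of this drift requires symmetry.

Parametrise a field line by $\dot x=B(x)$, and put
$$f(t)=|B(x(t))|,\qquad G=(B\times\nabla|B|)\cdot\nabla\psi .$$
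A *trapped segment* at level $\beta$ is an interval $[a,b]$ with $f(a)=f(b)=\beta$, $f<\beta$ on $(a,b)$, and $f'(a)f'(b)\ne0$. Up to a nonzero factor, a guiding centre that bounces at $a$ and $b$ changes its value of $\psi$ during one transit by [9]
$$\Delta=\int_a^b\frac{2\beta-f}{f^2\sqrt{\beta-f}}\;G\,dt.\tag{1.2}$$
We use the following standard notions.

- $\Sigma$ is *omnigenous* [7, 8] if $\Delta=0$ for all its trapped segments.
- $\Sigma$ is *quasisymmetric* if $(c_1B+c_2B\times\nabla\psi)\cdot\nabla|B|=0$ on $\Sigma$ for some constants $(c_1,c_2)\ne0$. Equivalently, $|B|$ depends on a single linear combination of the Boozer angles.
- $\Sigma$ is *quasi-isodynamic* if it is omnigenous, $|B|$ is not constant on it, and the regular level curves of $|B|$ are meridians.

Omnigenity is weaker than quasisymmetry as a condition on the field strength. Quasi-isodynamic stellarator design is built on this difference.

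**Question 1.1.** Can an MHD equilibrium be exactly omnigenous without being quasisymmetric? In particular, can it be exactly quasi-isodynamic?

### 1.1 Statement of the main results

Call a strict local minimum of $|B|$ along a field line *drift-free* if it lies in arbitrarily short trapped segments with $\Delta=0$.

**Theorem 1.2 (Rigidity).** *Let $\Sigma$ be a flux surface with irrational rotational transform. Each of the following conditions implies that $\Sigma$ is quasisymmetric.*

1. *$\Sigma$ is omnigenous.*
2. *On one field line of $\Sigma$, every strict local minimum of $|B|$ is drift-free.*
3. *The minimum of $|B|$ over $\Sigma$ is attained at a point $x_0$ with $(B\cdot\nabla)^2|B|>0$. In some neighbourhood of $x_0$ in $\Sigma$, all local minima of $|B|$ along field lines are drift-free.*

*Conversely, if $\Sigma$ is quasisymmetric, then it is omnigenous.*

Condition 3 concerns an arbitrarily small set of orbits, while the conclusion concerns the whole surface.

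**Corollary 1.3.** *Suppose that a region is foliated by omnigenous flux surfaces $\{\psi=s\}$, and that $\iota$ is not a rational constant on any interval of $s$. Then all these surfaces are quasisymmetric.*

A *magnetic axis* is a closed field line $\Gamma$ on which $B\ne0$, $\psi=0$ and $\nabla\psi=0$, and on whose normal planes the Hessian of $\psi$ is positive definite. We require that the nearby tori $\Sigma_s=\{\psi=s\}$ be flux surfaces.

**Theorem 1.4 (No quasi-isodynamic equilibria).** *Let $\Gamma$ be a magnetic axis. Suppose that $s_j\to0$, that each $\Sigma_{s_j}$ is omnigenous, and that $2\iota(s_j)\notin\mathbb Z$. Then $|B|$ is constant on $\Gamma$, and $\Sigma_{s_j}$ is not quasi-isodynamic for large $j$.*

Since $\iota$ is continuous, an equilibrium can be quasi-isodynamic near its axis only if $\iota$ is identically equal to an element of $\frac12\mathbb Z$ near the axis.

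Both theorems depend on the following property of (1.1). It involves no flux surfaces, and it applies equally to steady Euler flows.

**Theorem 1.5 (Analyticity along field lines).** *Let $0<\gamma<1$, let $B\in C^{1,\gamma}(U)$ and $p\in C^1(U)$ solve (1.1), and let $\Phi_t$ be the local flow of $B$. Each point of $U$ has a neighbourhood $V$ on which, for small $|t|$,*
$$\Phi_t=\mathrm{id}+\sum_{k\ge1}t^kX_k,\qquad\|X_k\|_{C^1(V)}\le A^k,$$
*for some constant $A$. In particular, every nonconstant field line, and hence every magnetic axis, is a real-analytic curve.*

### 1.2 Relation to previous work

Nonsymmetric equilibria with nested surfaces were constructed by Gómez-Serrano, Liehr and Taylor [2], Landreman [3], and Issan, Citrin, Landreman and Tracey [4]. De Lacy and Sato [5] obtained an analytic example with trivial symmetry group. Enciso, Peñafiel-Tomás and Peralta-Salas [6] obtained every knot type, including examples of finite regularity with nonconstant $\iota$. Our results cover such non-analytic solutions.

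The closest work is that of Cary and Shasharina [8]. They showed that omnigenity implies quasisymmetry for a field strength that is analytic on an irrational surface, by continuing the omnigenity condition through the maximum of $|B|$. That idea is theirs, and we use it in Section 3. They also showed that the implication fails without analyticity. Further classes of omnigenous field strengths were found in [11, 12]. Near-axis constructions of quasi-isodynamic fields relax omnigenity near the maxima of $|B|$ [13].

Solutions of (1.1) need not be analytic, even when they are smooth. To our knowledge, it was therefore not known whether force balance excludes the non-analytic examples. We show that it does, because it supplies analyticity along $B$, and this one direction suffices. Our argument allows any number of wells, as well as degenerate critical points. The ratio $G/(B\cdot\nabla|B|)$ and its equality at the two bounce points are standard [9, 10].

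Time-analyticity of particle paths for the Euler equations is known in the whole space and on the flat torus [16–18]. Nadirashvili [19] proved that the streamlines of sufficiently regular planar steady flows are analytic. The recursion in Lemma 2.1 is that of Zheligovsky and Frisch [18], and our majorant argument resembles those of [18] and [5]. We need a purely local three-dimensional statement with control of first derivatives, so we prove it in full.

We do not prove that quasisymmetric equilibria are axisymmetric. That is the expectation raised by Garren and Boozer [14]; see [15] for a local rigidity result. Corollary 1.3 reduces the corresponding question for omnigenous equilibria to theirs.

### 1.3 Ideas of the proof

The conservation of vorticity and volume determines the curl and divergence of each $X_k$ from the earlier coefficients. An interior elliptic estimate at step $k$ loses a factor $k$. For a steady flow, the relation $kX_k=(B\cdot\nabla)X_{k-1}$ returns this factor (Section 2).

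Consequently $y=G/(B\cdot\nabla|B|)$ is meromorphic along each field line. On each interval where $|B|$ is monotone, we regard $y$ as a function of $|B|$. A drift-free minimum identifies two neighbouring functions, while a maximum can only exchange a function with a unique partner. Hence $y$ takes at most two values at each level of $|B|$ on the entire line (Section 3).

On an irrational surface, the line is dense, so $y$ is locally constant along the contours of $|B|$. Since $y$ is the slope of these contours in Boozer coordinates, they are straight (Section 4). Near an axis on which $|B|$ varies, successive returns of a field line produce three values of $y$ unless the curvature of the axis vanishes (Section 5).

## 2. Analyticity along field lines

In this section, we prove Theorem 1.5 and record its consequences for $f$ and $G$. We assume only that $B\in C^{1,\gamma}$ until Corollary 2.3.

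### 2.1 The Taylor coefficients of the flow

Let $B^\flat$ be the one-form dual to $B$. By (1.1), its Lie derivative along $B$ is $d(p+|B|^2)$. Thus $\Phi_t^*B^\flat-B^\flat$ is locally exact. The flow also preserves volume. With $Z=\Phi_t-\mathrm{id}$, these two facts read
$$\nabla\times\Big(\partial_tZ+\sum_{a=1}^3\partial_tZ^a\,\nabla Z^a\Big)=\nabla\times B,\qquad\det(I+\nabla Z)=1,\tag{2.1}$$
the first in the sense of distributions.

Write $\det(I+M)=1+\operatorname{tr}M+e_2(M,M)+e_3(M,M,M)$, where $e_2$ and $e_3$ are multilinear. Define
$$X_1=B,\qquad X_k=\frac1k(B\cdot\nabla)X_{k-1}\quad(k\ge2).\tag{2.2}$$

For a function $g$ on the ball of radius $\rho$ about $x$, let
$$|g|_{x,\rho}=\sup|g|+\rho^\gamma[g]_\gamma,$$
where $[g]_\gamma$ is the Hölder seminorm on that ball. This norm is submultiplicative.

We use the interior Schauder estimate [20, Chapters 4 and 8] for $\nabla^2X=\nabla(\nabla\cdot X)-\nabla\times(\nabla\times X)$. It states that a continuous field whose distributional curl and divergence are $C^\gamma$ is locally $C^{1,\gamma}$, and that
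$$|\nabla X|_{x,\rho}\le C\Big(|\nabla\cdot X|_{x,2\rho}+|\nabla\times X|_{x,2\rho}+\rho^{-1}\sup_{|x'-x|<2\rho}|X(x')|\Big).\tag{2.3}$$

**Lemma 2.1.** *Every $X_k$ is locally $C^{1,\gamma}$. For $k\ge2$, with all summation indices positive,*
$$\begin{aligned}
\nabla\times X_k&=-\sum_{i+j=k}\frac ik\sum_{a=1}^3\nabla X_i^a\times\nabla X_j^a,\\
\nabla\cdot X_k&=-\sum_{i+j=k}e_2(\nabla X_i,\nabla X_j)-\sum_{i+j+l=k}e_3(\nabla X_i,\nabla X_j,\nabla X_l).
\end{aligned}\tag{2.4}$$

*Proof.* Suppose that $X_1,\dots,X_{k-1}$ are locally $C^{1,\gamma}$. Then $X_k$ is continuous, and the chain rule gives $\partial_t^j\Phi_t=j!\,X_j\circ\Phi_t$ for $1\le j\le k$. For $j\le k-1$, the right-hand side is continuous in $t$ with values in $C^1_{\rm loc}$. Taylor's formula therefore gives, locally uniformly as $t\to0$,
$$Z=\sum_{j\le k}t^jX_j+o(t^k),\qquad\partial_tZ=\sum_{j\le k}jt^{j-1}X_j+o(t^{k-1}),$$
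$$\nabla Z=\sum_{j\le k-1}t^j\nabla X_j+o(t^{k-1}).$$

Insert these expansions into (2.1) and pair with a test function. The coefficient of $t^{k-1}$ in the first identity shows that
$$kX_k+\sum_{i+j=k}i\sum_aX_i^a\nabla X_j^a$$
is curl free. For $C^1$ functions, $\nabla\times(u\nabla v)=\nabla u\times\nabla v$ as distributions. This gives the first formula in (2.4).

The second formula is the coefficient of $t^k$ in the determinant identity. Here $\nabla Z=O(t)$, so the remainder in $\nabla Z$ contributes only $o(t^k)$ to $e_2$ and $e_3$.

The right-hand sides of (2.4) are locally $C^\gamma$. Hence $X_k$ is locally $C^{1,\gamma}$, which completes the induction. ∎

### 2.2 A majorant for the coefficients

Fix a closed ball in $U$ and rescale it to radius one. Let $\delta(x)$ be the distance to its boundary, and put
$$a_k=\sup_x\;\delta(x)^{k-1}\,|\nabla X_k|_{x,\,\delta(x)/(4k)},$$
where $x$ ranges over the open ball. The number $a_1$ is finite.

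**Lemma 2.2.** *There is a constant $C$, independent of $k$, such that for $k\ge2$,*
$$a_k\le C\Big(a_{k-1}+\sum_{i+j=k}a_ia_j+\sum_{i+j+l=k}a_ia_ja_l\Big).\tag{2.5}$$

*Proof.* Fix $x$, and write $\delta=\delta(x)$ and $\rho=\delta/(4k)$. If $|x'-x|<2\rho$, then $\delta(x')\ge\delta\,(1-\frac1{2k})$. For $i<k$, it follows that
$$\delta(x')^{1-i}\le2\delta^{1-i},\qquad\frac{\delta(x')}{4i}\ge\frac\rho2.$$

For two points at distance less than $\rho/2$, we bound the Hölder quotient of $\nabla X_i$ by the seminorm appearing in $a_i$. For points farther apart, we bound it by the supremum. This gives
$$|\nabla X_i|_{x,2\rho}\le Ca_i\delta^{1-i}\qquad(i<k).\tag{2.6}$$

Since $\delta\le1$, equations (2.4) and (2.6) bound the first two terms on the right of (2.3) by $C\delta^{1-k}$ times the two sums in (2.5). By (2.2) and (2.6), the last term is bounded by
$$\frac{4k}\delta\cdot\frac{\sup|B|}k\cdot Ca_{k-1}\delta^{2-k}\le C'a_{k-1}\delta^{1-k}.$$
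Multiplying by $\delta^{k-1}$ proves (2.5). ∎

*Proof of Theorem 1.5.* By the analytic implicit function theorem, the equation
$$b=a_1t+C(tb+b^2+b^3)$$
has a convergent solution $b(t)=\sum_{k\ge1}b_kt^k$. We have $b_1=a_1$, and the other coefficients satisfy (2.5) with equality. By induction, $a_k\le b_k$.

Together with (2.2), this gives $\|X_k\|_{C^1}\le A^k$ on the concentric ball of radius $1/2$. On the ball of radius $1/4$, and for small $|t|$, the Taylor remainder
$$k\int_0^t(t-s)^{k-1}X_k\circ\Phi_s\,ds$$
has $C^1$ norm at most $C(A|t|)^k$. It tends to zero when $A|t|<1$. ∎

**Corollary 2.3.** *Along every field line on which $B\neq0$, the functions $f$ and $G$ are real analytic in $t$. If $\Sigma$ is a flux surface, then $|B(\Phi_tx)|^2$ extends holomorphically to a strip $|\operatorname{Im}t|<\sigma$, jointly continuously in $t$ and $x\in\Sigma$.*

*Proof.* By Theorem 1.5 and the group law, $x(t)=\Phi_t(x)$ and $M(t)=D\Phi_t(x)$ are analytic in $t$. So are
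$$B(x(t))=\dot x(t),\qquad DB(x(t))=\dot MM^{-1},\qquad\nabla\psi(x(t))=M^{-\mathsf T}\nabla\psi(x).$$
The last identity follows from $\psi\circ\Phi_t=\psi$. This proves the first claim.

Since $\Sigma$ is compact, the series in Theorem 1.5 converges uniformly on $\Sigma$ for $|t|$ less than a fixed radius. The group law and the invariance of $\Sigma$ give the second claim. ∎

## 3. The drift ratio along one field line

In this section, $f>0$ and $G$ are real-analytic functions on $\mathbb R$, and $f$ is not constant. We study the meromorphic function
$$y=G/f'.$$
The critical points of $f$ are isolated. Near a local extremum $c$, there is an analytic coordinate $r$, increasing with $t$, in which
$$f=f(c)\pm r^{2m}\tag{3.1}$$
for some integer $m\ge1$.

### 3.1 The bottom of a well

**Lemma 3.1.** *If $c$ is a drift-free local minimum, then $y$ is an even function of $r$ near $c$.*

*Proof.* Write $Gf^{-2}\,dt=g(r)\,dr$, where $g$ is analytic. A short trapped segment around $c$ has the form $|r|\le\varrho$, and
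$$\Delta=\int_{-\varrho}^{\varrho}\frac{2\beta-f}{\sqrt{\varrho^{2m}-r^{2m}}}\;g(r)\,dr,\qquad\beta=f(c)+\varrho^{2m}.$$
The weight is positive and even.

If the even part of $g$ were not identically zero, it would have a fixed sign for small $r\ne0$. Then $\Delta$ would be nonzero for all small $\varrho$. Thus $g$ is odd, and $y=f^2g(r)/(2mr^{2m-1})$ is even. ∎

### 3.2 Continuation over the extrema

We say that a function $Y$ on an open interval is of *odd type* if, near each point $s_0$, it is a meromorphic function of the real root $(s-s_0)^{1/n}$ for some odd $n$.

Two such functions that agree on one side of $s_0$ also agree on the other side, as one sees by passing to a common odd $n$. Thus two functions of odd type on an interval coincide if they agree on a subinterval. It follows that each has a unique maximal extension of odd type.

Let $I_j$ be the successive maximal open intervals on which $f$ is strictly monotone. At each $t_0\in I_j$, the function $f-f(t_0)$ vanishes to an odd order $n$, and its $n$-th root is an analytic coordinate. Therefore $y\circ(f|_{I_j})^{-1}$ is of odd type. Let $Y_j$ be its maximal extension.

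Form a graph whose vertices are the distinct functions among the $Y_j$. Whenever $Y_j\ne Y_{j+1}$, join these two vertices by an edge. Call the edge *upper* if $I_j$ and $I_{j+1}$ meet at a maximum of $f$, and *lower* if they meet at a minimum. Edges of the same kind with the same ends are identified. This graph is connected.

**Lemma 3.2.** *Each vertex lies on at most one upper edge and at most one lower edge. If a minimum $c$ produces a lower edge, then $c$ is not drift-free, and $f(c)$ is the left endpoint of the domains of both functions.*

*Proof.* Let $I_j$ and $I_{j+1}$ meet at $c$, and put $s_1=f(c)$. Write $y=\sum_kc_kr^k$ in the coordinate (3.1). On the side of $s_1$ covered by $f$,
$$Y_{j+1}(s)=\sum_kc_k|s-s_1|^{k/(2m)},\qquad Y_j(s)=\sum_k(-1)^kc_k|s-s_1|^{k/(2m)}.\tag{3.2}$$
If $c_k=0$ for all odd $k$, then $Y_j=Y_{j+1}$. By Lemma 3.1, this is the case at a drift-free minimum.

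Suppose instead that $c_k\ne0$ for some odd $k$. The exponent $k/(2m)$ then has an even denominator in lowest terms. Expansions in fractional powers are unique, so neither function has an extension of odd type across $s_1$. Hence $s_1$ is an endpoint of both domains. It is the right endpoint if $c$ is a maximum, and the left endpoint if $c$ is a minimum.

Among the nonzero terms in (3.2), those with odd $k$ are exactly those whose exponents have the least $2$-adic valuation. Each function is thus obtained from the other as follows: expand it at this endpoint of its domain, reverse the signs of the terms whose exponents have least valuation, and take the maximal extension.

This rule depends only on the function and on the choice of its left or right endpoint. It does not depend on $c$ or $m$. Each vertex therefore has at most one neighbour of each kind. ∎

**Proposition 3.3.** *For a level $\beta$, let $E_\beta=\{y(t):f(t)=\beta,\ f'(t)\ne0\}$.*

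1. *If all local minima of $f$ are drift-free, then $E_\beta$ has at most two elements.*
2. *Suppose that there is $N$ with the following property. Among any $N$ consecutive intervals $I_j$, one ends at a drift-free minimum $c$ with $f(c)=\inf f$ and $f''(c)>0$. Then $E_\beta$ is finite.*

*Proof.* Each element of $E_\beta$ equals $Y_j(\beta)$ for some $j$, so it suffices to count vertices.

In the first case, there are no lower edges. A connected graph in which every degree is at most one has at most two vertices.

In the second case, consider one of the stated minima. There $f=f(c)+r^2$, and $y$ is even in $r$ by Lemma 3.1. The adjacent function $Y_j$ is therefore meromorphic in $s-f(c)$, and its domain extends to the left of $\inf f$. By Lemma 3.2 it lies on no lower edge, so its degree is at most one.

A connected graph with all degrees at most two has at most two vertices of degree at most one. Every vertex is within distance $N$ of one of these, unless there are fewer than $N$ intervals altogether. In either event the graph is finite. ∎

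## 4. Rigidity of an irrational flux surface

In this section, we prove Theorem 1.2 and Corollary 1.3. On a flux surface, we write $y=G/(B\cdot\nabla|B|)$ wherever the denominator is nonzero.

### 4.1 Flat coordinates

We first recall the construction of Boozer coordinates. On a flux surface $\Sigma$, define the $C^1$ one-forms
$$h(v)=B\cdot v,\qquad a(v)=\frac{(B\times\nabla\psi)\cdot v}{|\nabla\psi|^2}.$$

Both forms are closed. Indeed, $\nabla p$ is normal to $\Sigma$ and $B$ is tangent and nonzero. By (1.1), $\nabla\times B$ is then tangent to $\Sigma$, which gives $dh=0$. Up to sign, $a$ is the contraction of $B$ with the area form $dS/|\nabla\psi|$. The flow preserves this area form, which gives $da=0$.

Write locally $h=d\zeta$ and $a=d\alpha$. Then
$$B=|B|^2\partial_\zeta,\qquad B\times\nabla\psi=|B|^2\partial_\alpha,\qquad y=-\frac{\partial_\alpha|B|}{\partial_\zeta|B|}.\tag{4.1}$$

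The metric $h^2+a^2$ is flat and complete. Hence $(\zeta,\alpha)$ identifies $\Sigma$, by a $C^2$ diffeomorphism, with the quotient of $\mathbb R^2$ by a lattice. The Boozer angles are linear coordinates adapted to this lattice.

The field lines are the lines $\alpha=\mathrm{const}$. The rotational transform is minus the ratio of the periods of $a$ over a longitude and a meridian, so it depends continuously on the surface. If it is irrational, every field line is dense in $\Sigma$.

By (4.1), $y$ is the slope $d\zeta/d\alpha$ of the level curves of $|B|$. Quasisymmetry means that $|B|$ is invariant under translations in one direction.

### 4.2 Finitely many slopes at each level

For the rest of the proof of Theorem 1.2, $\iota$ is irrational. If $|B|$ is constant on one field line, then it is constant on $\Sigma$ and there is nothing to prove. We therefore assume that it is nonconstant on every field line. By Corollary 2.3, the results of Section 3 apply to each line.

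**Lemma 4.1.** *Under any of conditions 1–3 of Theorem 1.2, there is a field line for which every set $E_\beta$ is finite.*

*Proof.* Every local minimum of a nonconstant analytic function lies in arbitrarily short trapped segments. Thus condition 1 implies condition 2. Under condition 2, the first part of Proposition 3.3 applies.

Assume condition 3. By the implicit function theorem, the set $\{B\cdot\nabla|B|=0\}$ is, near $x_0$, a $C^1$ arc $\mathcal A\subset\Sigma$ transverse to $B$. It consists of nondegenerate minima of $|B|$ along field lines, and after shortening the arc they are all drift-free.

At such a minimum, $f'$ has a simple zero. By Lemma 3.1, $y$ cannot have a simple pole there, so $G=0$. By (4.1), both derivatives of $|B|$ on $\Sigma$ vanish along $\mathcal A$. Hence $|B|=\min_\Sigma|B|$ on all of $\mathcal A$.

Every field line is dense and $\Sigma$ is compact. There is therefore a time $T$ such that every field-line segment of duration $T$ crosses $\mathcal A$.

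The number of critical points of $f$ on such a segment is bounded uniformly. To see this, note that the functions $\partial_t|B(\Phi_tx)|^2$, for $x\in\Sigma$, form a compact family of holomorphic functions on a neighbourhood of $[0,T]$, by Corollary 2.3. None vanishes identically, so Hurwitz's theorem bounds the number of their zeros in $[0,T]$.

The second part of Proposition 3.3 now applies to every field line. ∎

### 4.3 Straight level curves

*Proof of Theorem 1.2.* Let $x\in\Sigma$ satisfy $B\cdot\nabla|B|\ne0$. Near $x$, the level set of $|B|$ through $x$ is an arc transverse to $B$, and $y$ is continuous on it. The field line of Lemma 4.1 meets this arc in a dense set, on which $y$ takes finitely many values. Hence $y$ is constant on the arc. By (4.1), the arc is a straight segment in the coordinates $(\zeta,\alpha)$.

Now let $\mathcal C$ be a component of a regular level set of $|B|$ on $\Sigma$. It is a closed $C^2$ curve. There are no closed field lines, so $\mathcal C$ is transverse to $B$ at some point, and it is straight near that point.

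At an endpoint of a maximal straight piece, the tangent direction would be unchanged, by continuity. The curve would still be transverse to $B$ there, so the straight piece would continue. Thus $\mathcal C$ is a closed geodesic of the flat torus.

Disjoint closed geodesics of a flat torus are parallel. All regular level curves therefore have one direction $v=c_1\partial_\zeta+c_2\partial_\alpha$.

Since $|B|$ is $C^2$ on a surface, Sard's theorem shows that its regular values are dense. Every noncritical point is thus a limit of points on regular level curves, and $v|B|=0$ there. The same identity holds trivially at critical points. By (4.1), $\Sigma$ is quasisymmetric.

For the converse, suppose that $\Sigma$ is quasisymmetric. If $c_2=0$, then $|B|$ is constant along field lines and there are no trapped segments. Otherwise $G=yf'$ with $y$ constant. The integrand of (1.2) is then the $t$-derivative of $-2y\sqrt{\beta-f}/f$, which vanishes at both endpoints. ∎

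*Proof of Corollary 1.3.* By continuity of $\iota$, the irrational surfaces are dense in the family. They are quasisymmetric by Theorem 1.2. Normalise $c_1^2+c_2^2=1$ on each of them. On any other surface, the defining identity follows by passing to a convergent subsequence of these constants. ∎

## 5. Omnigenity near a magnetic axis

In this section, we prove Theorem 1.4. The surfaces $\Sigma_{s_j}$ may be rational.

Since $p$ is constant on the tori surrounding $\Gamma$, we have $\nabla p=0$ on $\Gamma$. Equation (1.1) then gives
$$|B|\,\kappa=\nabla_\perp|B|\quad\text{on }\Gamma,\tag{5.1}$$
where $\kappa$ is the curvature vector and $\nabla_\perp$ is the part of the gradient normal to $B$. Since $\Gamma$ is closed, $\kappa$ does not vanish identically.

### 5.1 The field strength is constant on the axis

Suppose that $|B|$ is not constant on $\Gamma$. It is analytic along $\Gamma$, so the points where $B\cdot\nabla|B|\ne0$ are dense in $\Gamma$. Choose such a point $x_0$ at which also $\kappa\ne0$.

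Near $x_0$, the set $\{|B|=|B(x_0)|\}$ is a $C^2$ disc $\mathcal D$ transverse to $B$. Choose coordinates $\xi\in\mathbb R^2$ on $\mathcal D$, centred at $x_0$, in which $\psi=|\xi|^2+o(|\xi|^2)$. The return map of the flow to $\mathcal D$ preserves $\psi$ and orientation. Its derivative at $x_0$ is therefore a rotation through some angle $\vartheta$.

The curve $\mathcal D\cap\Sigma_{s_j}$ is star-shaped, with radius $\sqrt{s_j}\,(1+o(1))$. Parametrise it by the polar angle $\theta$. The return map induces a circle homeomorphism $P_j$, whose rotation number is $\pm\iota(s_j)$ modulo one. The maps $P_j$ converge uniformly to rotation through $\vartheta$.

Let $H$ be the Hessian of $\psi$ at $x_0$. It maps the tangent plane of $\mathcal D$ onto the plane normal to $B$. On $\mathcal D$,
$$y(x)=\left.\frac{B\times\nabla|B|}{B\cdot\nabla|B|}\right|_{x_0}\cdot H(x-x_0)+o(|x-x_0|).$$
By (5.1), the vector $B\times\nabla|B|$ is nonzero at $x_0$, and it is normal to $B$. The linear term is therefore nonzero. After a rotation of the coordinates, we have on $\mathcal D\cap\Sigma_{s_j}$
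$$y/\sqrt{s_j}\longrightarrow\ell\cos\theta\quad\text{uniformly, with }\ell>0.\tag{5.2}$$

The points of an orbit of $P_j$ lie on one field line and on one level of $|B|$. Since $\Sigma_{s_j}$ is omnigenous, the first part of Proposition 3.3 shows that $y$ takes at most two values on each orbit. We obtain a contradiction in each of two cases.

*Case 1: $\vartheta\notin\pi\mathbb Z$.* There is an angle $\theta$ for which $\cos\theta$, $\cos(\theta+\vartheta)$ and $\cos(\theta+2\vartheta)$ are distinct. By (5.2), $y$ takes three values on the orbit of $\theta$ for large $j$.

*Case 2: $\vartheta\in\pi\mathbb Z$.* The maps $P_j^2$ have lifts that converge uniformly to the identity. They have no fixed points, because $2\iota(s_j)\notin\mathbb Z$. Each orbit of $P_j^2$ therefore travels round the circle in one direction, in steps whose size tends to zero. It comes within $o(1)$ of each of the angles $0$, $\pi/2$ and $\pi$. By (5.2), $y$ again takes three values on it.

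Hence $|B|$ equals a constant $B_0$ on $\Gamma$.

### 5.2 The level curves are not all meridians

Write points near the axis as $\Gamma(t)+\xi$, with $\xi$ normal to $\Gamma$. By (5.1), on $\Sigma_{s_j}$ we have
$$|B|=B_0+B_0\,\kappa(t)\cdot\xi+o(\sqrt{s_j}).$$
Since $\kappa\not\equiv0$, there is $\epsilon>0$ such that, for large $j$, $|B|$ takes on $\Sigma_{s_j}$ every value between $B_0+\epsilon\sqrt{s_j}$ and $B_0+2\epsilon\sqrt{s_j}$. Choose a regular value in this range, and a component $\mathcal C$ of its level set. For large $j$, we have $\kappa(t)\cdot\xi>0$ on $\mathcal C$.

Suppose that $\mathcal C$ were a meridian. Along it, $t$ would lift to a closed loop in $\mathbb R$, whose image is an interval on which $\kappa\ne0$. In a normal frame of $\Gamma$, the vector $\kappa(t)$ would then have winding number zero along $\mathcal C$. The same would hold for $\xi$, because $\kappa\cdot\xi>0$. But $\xi$ winds once along a meridian.

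Thus $\Sigma_{s_j}$ is not quasi-isodynamic. This completes the proof of Theorem 1.4. ∎

## 6. The role of the hypotheses

In this section, we indicate what the theorems leave open.

**Closed field lines.** Analyticity alone does not force quasisymmetry on a rational surface. Take $\zeta$ and $\alpha$ modulo $2\pi$, fix $0<\epsilon<1$, and define
$$|B|=2-\cos s,\qquad\zeta=s+\epsilon\sin\alpha\cos s.$$
Then $y=\epsilon\cos\alpha\cos s$ is a function of $|B|$ on each field line, so $\Delta=0$. Since $y$ is not constant, this field strength is not quasisymmetric.

We do not know whether an equilibrium with constant rational transform can be omnigenous in a volume without being quasisymmetric. The equilibria of [5], which have $\iota=2$, lie in the class that Theorem 1.4 does not cover.

**Boundaries.** Theorem 1.5 is an interior statement. Our results therefore do not exclude exact omnigenity on the boundary of a fixed-boundary equilibrium alone.

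**Approximate omnigenity.** The theorems concern exact vanishing of the drift. They give no numerical lower bound for it, and they are consistent with very accurate quasi-isodynamic designs.
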